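# Small-gain theorems for scheduled networks of non-ISS hybrid systems: the pathwidth threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of hybrid subsystems that need not be input-to-state stable (ISS) unless a controller serves them, where at most $k$ subsystems can be served in any time window of length $\tau$. We prove that the number $k$ needed for ISS of the network is governed by the directed pathwidth $p$ of the interconnection graph. If $k>p$, a periodic schedule works with no smallness condition on the couplings of the unserved subsystems. If these subsystems have growth rate $a$ and internal gain $\chi\le1$, then no controller can guarantee stability with $k<(p+1)a\tau/(a\tau+\ln(1/\chi))$. For strong coupling or long windows the threshold is therefore exactly $p+1$. We also show that $k$ scheduled sensors suffice to observe every globally Lipschitz network on an undirected graph exponentially if and only if $k>p$.

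## 1 Introduction

Small-gain theorems deduce stability of a network from properties of its parts. Within the ISS framework [23], they were obtained for two subsystems in [14], for general networks in [8], and for hybrid systems in [18]. In their basic form they require every subsystem to be ISS at all times.

Destabilizing flows or jumps can be admitted under dwell-time conditions [13,18,25]. Mironchenko, Yang and Liberzon [20] developed this approach for networks of any size. They attach clocks to some of the subsystems, which multiplies the internal gains by exponential factors, and they ask whether this enlargement can be avoided. In their setting the timing of the discrete events is given, subject to bounds on its frequency.

In networked control the timing is designed, and it is limited by a shared resource: only a few subsystems can use a channel, an actuator or a sensor at once. Stabilizing schedules are known for uncoupled plants [17], and for coupled plants when transmissions are fast enough [21]. Actuator and sensor scheduling is surveyed in [2]. To our knowledge, none of this work answers the following question. *How many subsystems of a coupled nonlinear network have to be ISS at a time?*

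We show that the answer is given by the directed pathwidth $p$ of the interconnection graph. Suppose that unserved subsystems have growth rate $a$ and gain $\chi\le1$, and let $k^*$ be the least number of subsystems per window of length $\tau$ for which ISS can be guaranteed. Our main result is

$$
(p+1)\,\frac{a\tau}{a\tau+\ln(1/\chi)}\;\le\;k^*\;\le\;p+1 .
$$

The upper bound is achieved by an open-loop periodic schedule. The lower bound holds against all controllers, including centralized ones with unlimited authority over the served subsystems. Thus two channels suffice for a chain of any length, $O(\sqrt n)$ suffice for a planar network of $n$ subsystems, and an expander needs a fixed fraction of $n$.

This settles a design version of the question in [20]. If $k>p$, the gains of the unserved subsystems need no margin at all. If $k\le p$, a margin of $e^{a\tau(p+1-k)/k}$ is unavoidable.

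Two lines of work are close to ours. Fiedler, Mochizuki, Kurosawa and Saito [11] characterized the *fixed* sets of nodes that determine the dynamics of all dissipative networks on a graph: these are the feedback vertex sets. For stochastic epidemics, Drakopoulos, Ozdaglar and Tsitsiklis [9,10] and Scaman, Kalogeratos and Vayatis [22] related the budget for dynamic curing to the cutwidth. Both [9] and [22] treat the nodes in a linear order, as we do.

The sweep that we use comes from graph searching, where pathwidth measures the number of searchers needed to catch an invisible intruder of unbounded speed [3,5,16]. That theory alone does not give our lower bound, because a disturbance is attenuated on every edge it crosses. The main new tool is a bound on the *average* speed that the intruder needs (Lemma 3). No such bound holds for the maximal speed: three searchers catch an intruder of unit speed on some graphs of arbitrarily large pathwidth [4].

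Section 2 sets up the model. In Section 3 we construct the schedules and prove the small-gain theorems. Section 4 contains the lower bound and the main theorem. In Section 5 we treat linear networks and observers, and give an example. Section 6 summarizes the design and lists open questions.

## 2 Framework for scheduled hybrid networks

Let $\mathcal G$ be a directed graph without loops on $N:=\{1,\dots,n\}$. We write $l\to i$ if it has an edge from $l$ to $i$. An undirected graph is identified with the directed graph having both orientations of each edge. The classes $\mathcal K$, $\mathcal K_\infty$ and $\mathcal{KL}$ are the usual ones, $|x|_{\mathcal A}$ is the distance from $x$ to a set $\mathcal A$, and $\ln^+:=\max\{\ln,0\}$.

A *schedule* is a measurable map $S:[0,\infty)\to2^N$. Subsystem $i$ is *served* at time $t$ if $i\in S(t)$, and *idle* otherwise. We set $s_i(t):=1$ in the first case and $s_i(t):=0$ in the second.

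**Definition 1.** Let $k\ge1$ be an integer and $\tau>0$. A schedule is *$(k,\tau)$-admissible* if
$$
\Big|\bigcup_{t\le t'<t+\tau}S(t')\Big|\le k\qquad\forall\,t\ge0 .
$$

This holds, for instance, if there are $k$ devices and each needs time $\tau$ to move from one subsystem to another.

We consider the network
$$
\begin{aligned}
\dot x_i&\in F_i(x,u,s_i(t)),\quad i\in N,&&(x,u)\in\mathcal C,\\
x_i^+&\in G_i(x,u,s_i(t)),\quad i\in N,&&(x,u)\in\mathcal D,
\end{aligned}\tag{1}
$$
with states $x_i\in\mathbb R^{N_i}$ and input $u$. Solution pairs are defined on hybrid time domains as in [7,12], and $x(t,j)$ is the state at time $t$ after $j$ jumps. The norm $\|u\|$ is the larger of the essential supremum of $|u|$ during flows and its supremum at jumps. Let $\mathcal A:=\mathcal A_1\times\dots\times\mathcal A_n$ with compact $\mathcal A_i\subset\mathbb R^{N_i}$.

**Definition 2.** A set of solution pairs of (1) is *pre-ISS* if there are $\beta\in\mathcal{KL}$ and $\bar\gamma\in\mathcal K$ such that all its members satisfy
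$$
|x(t,j)|_{\mathcal A}\le\max\{\beta(|x(0,0)|_{\mathcal A},t),\ \bar\gamma(\|u\|)\}.
$$
The network is pre-ISS if the set of all its solution pairs is.

Under an average dwell-time bound on the jumps, this is equivalent to the estimate in terms of $t+j$ used in [20].

The subsystems are described by candidate exponential ISS Lyapunov functions as in [20], with one set of coefficients for each mode. Fix $a,c>0$, $d\ge0$, $\chi\in(0,1]$ and $\varepsilon\in(0,1)$, and put
$$
(\chi_0,c_0):=(\chi,-a),\qquad(\chi_1,c_1):=(\varepsilon,c).
$$
We write $\dot V(x;y)$ for the upper Dini derivative of $V$ at $x$ in the direction $y$.

**Assumption 1.** There are $\psi_1,\psi_2\in\mathcal K_\infty$, $\gamma\in\mathcal K$ and continuous functions $V_i$, locally Lipschitz outside $\mathcal A_i$, with the following properties. Here $s\in\{0,1\}$ and $M_i(x):=\max_{l\to i}V_l(x_l)$, with $\max\emptyset:=0$.

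1. $\psi_1(|x_i|_{\mathcal A_i})\le V_i(x_i)\le\psi_2(|x_i|_{\mathcal A_i})$.
2. If $(x,u)\in\mathcal C$, $x_i\notin\mathcal A_i$ and $y\in F_i(x,u,s)$, then
$$
V_i(x_i)\ge\max\{\chi_sM_i(x),\gamma(|u|)\}\ \Longrightarrow\ \dot V_i(x_i;y)\le-c_sV_i(x_i).\tag{2}
$$
3. If $(x,u)\in\mathcal D$ and $y\in G_i(x,u,s)$, then
$$
V_i(y)\le e^d\max\{V_i(x_i),\chi_sM_i(x),\gamma(|u|)\}.\tag{3}
$$

Both the flows and the jumps of an idle subsystem may thus be destabilizing. The parameters $\varepsilon$ and $c$ of the served mode are regarded as design parameters. They can be assigned, for example, by local high-gain feedback or by output injection (Section 5).

**Remark 1.** The condition $\chi\le1$ does not restrict the strength of the coupling. If idle subsystems satisfy $\dot V_i\le a_0V_i+b\sum_{l\to i}V_l+\gamma(|u|)$, then (2) holds for them with $\chi=1$ and $a=|a_0|+b\cdot(\text{maximal in-degree})+1$, however large $b$ is.

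For $D\subset N$, let
$$
\partial D:=\{i\notin D:\ l\to i\text{ for some }l\in D\}.
$$

**Definition 3.** The *directed pathwidth* $p$ of $\mathcal G$ is the minimum, over all numberings of the nodes, of $\max_i|\partial\{i,i+1,\dots,n\}|$.

This quantity is also called the vertex separation number. It agrees with the definition by path decompositions [15,24], which we do not need. It is $0$ for acyclic graphs and $n-1$ for the complete graph. It is $1$ for a chain, $O(\log n)$ for trees, $O(\sqrt n)$ for planar graphs and $L$ for the $L\times L$ grid [6]. For expanders it is of order $n$.

## 3 Schedules and small-gain theorems

The Lyapunov functions in [8,20] are maxima of the $V_i$, scaled along an $\Omega$-path. We use the same construction with weights that depend on time.

**Lemma 1.** *Let Assumption 1 hold, let $(x,u)$ be a solution pair, and let $I$ be an interval. Let $w_1,\dots,w_n$ be positive locally Lipschitz functions on $I$ such that, with $s=s_i(t)$,*
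$$
w_i(t)\ge\max\Big\{\chi_s\max_{l\to i}w_l(t),\ \gamma(\|u\|)\Big\},\qquad\dot w_i(t)\ge-c_sw_i(t),\tag{4}
$$
*the first inequality for all $t\in I$ and the second for almost all. Then, for $t\in I$, the function*
$$
W(t,j):=\max\Big\{1,\ \max_i\frac{V_i(x_i(t,j))}{w_i(t)}\Big\}
$$
*does not increase during flows, and grows at most by the factor $e^d$ at each jump.*

*Proof.* The functions $W_i:=\max\{1,V_i/w_i\}$ and their maximum $W$ are locally absolutely continuous during flows. Consider a time at which they are all differentiable, as are the $w_i$, and at which the flow inclusion, (4) and $|u|\le\|u\|$ hold. Almost every time has these properties.

If $W=1$, then $W$ is at its minimum and $\dot W=0$. Otherwise choose $i$ with $W=W_i$, so that $\dot W=\dot W_i$. For $l\to i$ we have
$$
V_i=Ww_i\ge\chi_sWw_l\ge\chi_sV_l,\qquad V_i\ge\gamma(|u|).
$$
Hence (2) applies, and together with (4) it gives $\dot W_i\le0$.

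At a jump, (3) and (4) give $V_i^+\le e^dWw_i$ for every $i$. ∎

### 3.1 The sweep

Let $k>p$ and $h>0$, and number the nodes optimally in the sense of Definition 3. Divide $N$ into consecutive blocks $Q_1,\dots,Q_q$ of at most $k-p$ nodes each, and put
$$
q:=\Big\lceil\frac n{k-p}\Big\rceil,\qquad U_r:=Q_r\cup\dots\cup Q_q,\qquad U_{q+1}:=\emptyset .
$$
With $t_r:=(r-1)(h+\tau)$, the *sweep* is the schedule of period $T:=q(h+\tau)$ given by
$$
S(t):=\begin{cases}Q_r\cup\partial U_r,&t_r\le t<t_r+h,\\ \partial U_{r+1},&t_r+h\le t<t_{r+1}.\end{cases}\tag{5}
$$
The block $Q_r$ is being brought down, while the nodes of $\partial U_r$ shield the earlier blocks from the later ones.

**Theorem 1.** *Let Assumption 1 hold and let $k>p$. Then the sweep is $(k,\tau)$-admissible. Consider the solution pairs with at most $J$ jumps in each period $[\nu T,(\nu+1)T)$, and put $\Lambda:=aT+dJ$. If $d=0$, consider all solution pairs and put $\Lambda:=aT$. Suppose that*
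$$
\rho:=\theta e^\Lambda<1,\qquad\text{where }\theta:=\max\{\varepsilon,e^{-(a+c)h}\}.\tag{6}
$$
*Then $V(x):=\max_iV_i(x_i)$ satisfies*
$$
V(x(t,j))\le\max\big\{e^\Lambda\rho^{\lfloor t/T\rfloor}V(x(0,0)),\ e^{2\Lambda}\gamma(\|u\|)\big\}\tag{7}
$$
*along these solution pairs. In particular, they form a pre-ISS set.*

*Proof.* We have $|Q_r\cup\partial U_r|\le k$ and $\partial U_{r+1}\subset Q_r\cup\partial U_r$, and both $\partial U_1$ and $\partial U_{q+1}$ are empty. The intervals of the first kind in (5) are separated by pauses of length $\tau$. A window $[t,t+\tau)$ therefore either lies within one pause, or meets one interval of the first kind and at most the two adjacent pauses. In both cases the nodes served in it lie in a single set $Q_r\cup\partial U_r$. This proves admissibility.

For $i\in Q_r$ and $0\le t\le T$, define
$$
\sigma_i(t):=\max\big\{\theta,\ e^{-(a+c)\max\{t-t_r,0\}}\big\}.
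$$
This function equals $1$ until time $t_r$ and equals $\theta$ from time $t_r+h$ on. Let $K:=V(x(0,0))$ and $\bar u>\gamma(\|u\|)$, and set
$$
w_i(t):=e^{at}\max\{K\sigma_i(t),\bar u\}.
$$
We verify (4) on $[0,T)$. Clearly $w_i\ge\gamma(\|u\|)$.

Suppose that $i$ is served. Then $\sigma_i\ge\theta\ge\varepsilon\sigma_l$ for all $l$, so $w_i\ge\varepsilon w_l$. Since $\dot\sigma_i\ge-(a+c)\sigma_i$, we also have $\dot w_i\ge-cw_i$.

Suppose that $i$ is idle. The function $\sigma_i$ varies only while $i$ is served, so $\dot w_i=aw_i$. It remains to show that $\sigma_l\le\sigma_i$ for $l\to i$, which is clear if $\sigma_i=1$. Otherwise, let $U:=U_r$ if $t\in[t_r,t_r+h)$, and $U:=U_{r+1}$ if $t\in[t_r+h,t_{r+1})$. Every idle node in $U$ has $\sigma=1$, so $i\notin U$. Also $i\notin\partial U$, because $\partial U$ is served. Thus every $l\to i$ lies outside $U$, and so $\sigma_l=\theta\le\sigma_i$.

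We have $W(0,0)=1$. By Lemma 1, $V\le e^\Lambda\max\{K,\bar u\}$ throughout the first period. At the first hybrid time with $t=T$, all $\sigma_i$ equal $\theta$, so that $V\le\max\{\rho K,e^\Lambda\bar u\}$.

Repeating the argument gives $V\le\max\{\rho^\nu K,e^\Lambda\bar u\}$ at the first hybrid time with $t=\nu T$. During the following period, $V$ is at most $e^\Lambda$ times this bound. Letting $\bar u\downarrow\gamma(\|u\|)$ yields (7), and pre-ISS follows from item 1 of Assumption 1. ∎

The small-gain condition (6) does not involve $\chi$. It holds whenever $\varepsilon$ is small enough and $c$ is large enough.

**Remark 2.** The exponential overshoot in (7) cannot be avoided. Under any admissible schedule, some node is idle throughout the first $\lceil n/k\rceil-1$ windows. Even without coupling, it can then grow by the factor $e^{a\tau(\lceil n/k\rceil-1)}$. If $2p\le k<n$, $h\le\tau$ and $d=0$, then $\Lambda\le8a\tau(\lceil n/k\rceil-1)$. So with twice the pathwidth, the sweep achieves the optimal order of the exponent.

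### 3.2 Round robin

If the idle gains are small enough, the graph can be ignored. The next result will show that our lower bound is attained.

**Proposition 2.** *Let $d=0$ and $q:=\lceil n/k\rceil$, and suppose that $\chi e^{a\tau(q-1)}<1$. Then there are $\varepsilon$, $c$ and a $(k,\tau)$-admissible schedule under which every network satisfying Assumption 1 is pre-ISS.*

*Proof.* Choose $a'>a$ and $h>0$ such that $\chi e^{a'(q-1)H}\le1$, where $H:=h+\tau$. Divide $N$ into $q$ groups of at most $k$ nodes. Serve group $r$ during $[(r-1)H,(r-1)H+h)$, and repeat with period $qH$. This schedule is admissible.

Let $\phi$ be the continuous $qH$-periodic function that equals $e^{a'(t-h)}$ on $[h,qH]$ and decreases exponentially on $[0,h]$, at the rate $c':=a'(qH-h)/h$. For $i$ in group $r$, with $K$ and $\bar u$ as before, put
$$
w_i(t):=\phi(t-(r-1)H)\max\{Ke^{-(a'-a)t},\bar u\}.
$$
Take $c:=c'+a'-a$ and $\varepsilon:=e^{-a'qH}$. Then the derivative conditions in (4) hold. Since $1\le\phi\le1/\varepsilon$, the first condition in (4) holds for served nodes.

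Let $i$ be idle. The arguments of $\phi$ for $i$ and $l$, reduced to $[0,qH)$, differ by a multiple of $H$. If $l$ is idle, this gives $w_l/w_i\le e^{a'(q-1)H}$. If $l$ is served, the argument for $i$ is at least $H$, so that
$$
w_l/w_i\le e^{a'(qH-h)}/e^{a'(H-h)}=e^{a'(q-1)H}.
$$
Hence (4) holds for all $t\ge0$. Lemma 1 gives $V_i\le w_i$, which implies pre-ISS. ∎

## 4 Lower bounds and the threshold

To prove instability, we follow a disturbance that moves through the network and avoids all served nodes. It grows with time and is attenuated on each edge, so it must cross few edges on average.

### 4.1 Evading a schedule

We first need the monotonicity property of graph searching. The argument is that of Bienstock and Seymour [5]; see [3] for directed graphs.

**Lemma 2.** *Let $N=D_0,D_1,\dots,D_L=\emptyset$ be sets of nodes with $|D_{r-1}\setminus D_r|\le1$ and $|\partial D_r|\le w$ for all $r$. Then $p\le w$.*

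*Proof.* The number $|D\cup\partial D|$ is the size of a union of sets indexed by $D$, so it is a submodular function of $D$. Hence $|\partial D|=|D\cup\partial D|-|D|$ is submodular as well.

Among all sequences with the stated properties and the same $L$, choose one that minimizes $\sum_r|\partial D_r|$ and, subject to this, maximizes $\sum_r|D_r|$. We claim that $D_r\subset D_{r-1}$. This is clear for $r=1$ and $r=L$, so let $1<r<L$.

Replacing $D_r$ by $D_{r-1}\cap D_r$ preserves the condition on consecutive sets. By minimality, $|\partial(D_{r-1}\cap D_r)|\ge|\partial D_r|$. Submodularity then gives $|\partial(D_{r-1}\cup D_r)|\le|\partial D_{r-1}|$. Replacing $D_{r-1}$ by $D_{r-1}\cup D_r$ also preserves the condition on consecutive sets. The choice of the sequence therefore forces $D_{r-1}\cup D_r=D_{r-1}$.

Now number the nodes in the order of their removal. Every set $\{i,\dots,n\}$ is one of the $D_r$, so $p\le w$. ∎

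The next lemma is the key step. Its proof lets the set of possible positions spread only while the boundary of this set is large. A similar waiting rule is used in [9] for the opposite purpose of designing a curing policy.

**Lemma 3.** *Let $1\le k\le p$ and $m:=p+1-k$. Let $X_0,X_1,\dots$ be sets of at most $k$ nodes. For every $R\ge1$ there are nodes $z_r\notin X_r$, $0\le r\le R$, and simple directed paths $P_r$ from $z_{r-1}$ to $z_r$, $1\le r\le R$, with the following properties. All nodes of $P_r$ after the first lie outside $X_r$, and the lengths $\ell_r\ge0$ of the paths satisfy*
$$
\ell_r\le\frac nm,\qquad\sum_{r=1}^R\ell_r\le\frac{kR}m.\tag{8}
$$

*Proof.* We define sets $E_r$ and $D_r:=E_r\setminus X_r$, starting with $E_0:=N$. For $r\ge1$, begin with $E:=D_{r-1}$. As long as $|\partial E\setminus X_r|\ge m$, replace $E$ by $E\cup(\partial E\setminus X_r)$. Let $E_r$ be the final set and $h_r$ the number of replacements. Then
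$$
|\partial E_r\setminus X_r|\le p-k\qquad\forall\,r\ge0.\tag{9}
$$
Each replacement adds at least $m$ nodes, and the passage from $E_r$ to $D_r$ removes at most $k$. Therefore $h_r\le n/m$, and
$$
n\ge|E_R|\ge n-kR+m\sum_{r=1}^Rh_r.\tag{10}
$$

We claim that no $D_r$ is empty. Suppose otherwise, and stop at the first empty one. At each stage $r$, delete the nodes of $E_r\cap X_r$ one at a time, and record the current set just *before* each deletion. Finally, record $\emptyset$.

The first recorded set is $N$. Between two consecutive records, one node is deleted and some may be added. A set $D$ recorded at stage $r$ satisfies $E_r\setminus X_r\subset D\subset E_r$, and hence
$$
\partial D\subset(\partial E_r\setminus X_r)\cup(X_r\setminus D).
$$
It also contains a node of $X_r$, so (9) gives $|\partial D|\le(p-k)+(k-1)=p-1$. Lemma 2 now yields $p\le p-1$. This contradiction proves the claim.

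Choose $z_R\in D_R$. By construction, every node of $E_r$ is the end of a simple path of length at most $h_r$ that starts in $D_{r-1}$ and then avoids $X_r$. Working backwards, we obtain the paths $P_r$ and the nodes $z_{r-1}\in D_{r-1}$. The bounds (8) follow from $h_r\le n/m$ and (10). ∎

We apply the lemma to a $(k,\tau)$-admissible schedule as follows. Fix $0<\eta\le\delta$ with $\delta+\eta<\tau$. Let $X_r$ be the set of nodes served at some time in $[r\delta,(r+1)\delta+\eta]$, so that $|X_r|\le k$. The interval $I_r:=[r\delta,r\delta+\eta]$ is contained in the time intervals that define both $X_{r-1}$ and $X_r$. Consequently,
$$
\begin{gathered}
\text{all nodes of }P_r\text{ are idle throughout }I_r,\\
z_r\text{ is idle throughout }[r\delta,(r+1)\delta+\eta].
\end{gathered}\tag{11}
$$

### 4.2 The threshold

Put $g:=\ln(1/\chi)$. Consider scalar subsystems without inputs, with $\mathcal C=\mathcal D=\mathbb R^n$ and $\mathcal A=\{0\}$, whose idle dynamics is
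$$
\dot x_i=ax_i,\qquad x_i^+=\max\Big\{|x_i|,\ \chi\max_{l\to i}|x_l|\Big\}.\tag{12}
$$
They satisfy (2) and (3) for $s=0$, with $V_i=|x_i|$ and $d=0$.

**Theorem 3.** *Let $1\le k\le p$ and*
$$
\lambda<a-\frac{k\,g}{(p+1-k)\,\tau}.
$$
*Then there is $\Delta>0$ with the following property. Whatever the $(k,\tau)$-admissible schedule, and however the served states evolve, a complete solution of (12) that starts at $(1,\dots,1)$ and jumps at the times $\Delta,2\Delta,\dots$ satisfies*
$$
\limsup_{t\to\infty}\frac1t\ln|x(t,j)|>\lambda .
$$

*Proof.* Let $m:=p+1-k$. Choose $\delta\in(0,\tau)$ with $a-kg/(m\delta)>\lambda$. Then choose $\eta\in(0,\delta]$ with $\delta+\eta<\tau$, and put $\Delta:=\eta/n$. Fix $R$ and take the paths from Lemma 3, so that (11) holds.

While a node is idle, the modulus of its state grows at rate $a$ during flows and does not decrease at jumps. At a jump, an idle node $i$ also acquires at least $\chi|x_l|$ from each $l\to i$.

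Each $I_r$ with $r\ge1$ contains at least $n$ jump times, and $\ell_r<n$. Start at $z_0$, and follow $P_r$ one edge per jump during $I_r$. By (11), the node we are at is always idle. At the last hybrid time with $t=R\delta+\eta$, we therefore have
$$
|x_{z_R}|\ge e^{a(R\delta+\eta)}\chi^{\ell_1+\dots+\ell_R}\ge\exp\Big(\Big(a-\frac{kg}{m\delta}\Big)R\delta\Big),
$$
where the second inequality uses (8). Since $R$ is arbitrary, the claim follows. ∎

The proof uses only the schedule that actually occurs along the solution. It therefore covers schedules generated by any feedback, and any control action on the served subsystems.

**Definition 4.** Given $\mathcal G$, $a$, $\chi$ and $\tau$, let $k^*$ be the least $k\ge1$ with the following property. There are $\varepsilon$, $c$ and a $(k,\tau)$-admissible schedule under which every network satisfying Assumption 1 with $d=0$ is pre-ISS.

**Theorem 4.** *For every directed graph, all $a,\tau>0$ and all $\chi\in(0,1]$,*
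$$
(p+1)\,\frac{a\tau}{a\tau+\ln(1/\chi)}\le k^*\le p+1.\tag{13}
$$
*In particular, $k^*=p+1$ whenever $a\tau>p\ln(1/\chi)$, and so for every $\tau$ if $\chi=1$. These statements remain true if the schedule may depend on the network and on its state.*

*Proof.* The upper bound follows from Theorem 1.

Suppose that $k$ is smaller than the left side of (13). Then $k\le p$ and $a\tau(p+1-k)>kg$, so Theorem 3 applies with $\lambda=0$. Complete (12) with the served dynamics $\dot x_i=-cx_i$, $x_i^+=x_i$. The resulting network satisfies Assumption 1 for every $\varepsilon$, and it has an unbounded solution under every admissible schedule.

Finally, the left side of (13) exceeds $p$ exactly when $a\tau>pg$. ∎

**Remark 3.** For $k\le p$, Theorem 3 shows that stability can be guaranteed only if
$$
\chi\,e^{a\tau(p+1-k)/k}\le1.\tag{14}
$$
An exponential enlargement of the gains is thus a property of the networks themselves, and no method of analysis can remove it. The exponent in (14) is sharp. For the complete graph and $k$ dividing $n$, it equals $a\tau(n/k-1)$, and by Proposition 2 strict inequality in (14) is sufficient.

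**Corollary 5.** *Fix $a$, $\chi$ and $\tau$, and let $d=0$. For a sequence of graphs $\mathcal G_n$ on $n$ nodes, the following are equivalent.*

1. *$p(\mathcal G_n)=o(n)$.*
2. *$k^*(\mathcal G_n)=o(n)$.*
3. *For every $\kappa\in(0,1)$ and all large $n$, there is a $(\lfloor\kappa n\rfloor,\tau)$-admissible schedule that guarantees an estimate of the form (7), with $\varepsilon$, $c$ and all constants independent of $n$.*

*Proof.* Items 1 and 2 are equivalent by (13), and item 3 implies item 2. If item 1 holds, then $\lfloor\kappa n\rfloor-p\ge\kappa n/2$ for large $n$. The sweep with $h=\tau$ then has period $T\le2\tau\lceil2/\kappa\rceil$. Hence one choice of $\varepsilon$ and $c$ gives $\rho\le1/2$ for all large $n$, with $\Lambda$ bounded. ∎

## 5 Linear networks and observers

The network (12) interacts through frequent jumps. We now show that the threshold also appears for ordinary differential equations.

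### 5.1 Positive linear networks

Let $x\in[0,\infty)^n$, $a_0\in\mathbb R$ and $b>0$, and let the idle subsystems obey
$$
\dot x_i=a_0x_i+b\sum_{l\to i}x_l.\tag{15}
$$
If $k>p$, adding a sufficiently strong feedback $-\kappa x_i$ at the served nodes makes the sweep stabilizing, by Remark 1 and Theorem 1. In the converse direction we allow the served states to take arbitrary nonnegative values.

**Proposition 6.** *The solution of (15) starting at $(1,\dots,1)$ is unbounded under every $(k,\tau)$-admissible schedule in each of the following cases.*

1. *$a_0>0$, $k\le p$ and*
$$
a_0\tau(p+1-k)>3k\ln^+\frac{3n}{b\tau(p+1-k)}.
$$
2. *$a_0=-1$, $k\le p-1$ and $b\tau>3ne^{n\tau/3}$.*

*Proof.* Take $\delta=\eta=\tau/3$. Suppose that the nodes of a simple path of length $\ell$ from $z$ to $z'$ are idle on $[t,t+\eta]$. Since all states are nonnegative, repeated variation of constants gives
$$
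x_{z'}(t+\eta)\ge e^{a_0\eta}\frac{(b\eta)^\ell}{\ell!}\,x_z(t).
$$
For the paths of Lemma 3 we have $\ell_r!\le(n/m)^{\ell_r}$. By (11),
$$
x_{z_R}((R+1)\eta)\ge e^{a_0(R+1)\eta}B^{\ell_1+\dots+\ell_R},\qquad B:=\frac{b\tau m}{3n}.\tag{16}
$$
In case 1, the right side tends to infinity with $R$, by (8).

In case 2, apply Lemma 3 with $k+1$ in place of $k$, after adding the node $1+(r\bmod n)$ to $X_r$. Then (11) and (16) still hold, now with $m=p-k\ge1$. The node $z_r$ cannot be the same for $n$ consecutive values of $r$, so $\ell_1+\dots+\ell_R\ge\lfloor R/n\rfloor$. Since $B>e^{n\eta}$, the right side of (16) again tends to infinity. ∎

**Remark 4.** By case 1, the threshold for (15) with $a_0>0$ is exactly $p+1$ if $b\tau\ge3n$. For any fixed positive $a_0$, $b$ and $\tau$, it is at least a constant multiple of $p/\ln(2n/p)$ when $p\ge1$. This follows by considering $k\le(p+1)/2$. Weak coupling therefore saves at most a logarithmic factor.

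In case 2 every subsystem is ISS on its own, and this saves at most one channel. A fixed served set, by contrast, would have to meet every cycle when $b$ is large, as in [11]. For a chain, that means $\lfloor n/2\rfloor$ nodes instead of two.

### 5.2 Observers with scheduled sensors

A *Lipschitz network on $\mathcal G$* is a system $\dot x_i=f_i(x)$ in which each $f_i$ is globally Lipschitz and depends only on $x_i$ and the $x_l$ with $l\to i$. No stability is assumed.

A *$(k,\tau)$-observer* is a causal rule that produces an admissible schedule $S$ and an estimate $\hat x$ from the readings $x_i(t)$, $i\in S(t)$. The schedule may depend on earlier readings. Causality means the following: if a second solution gives the same readings under $S$ up to some time, then $S$ and $\hat x$ are the same for it up to that time. The observer is *exponential* if there are $C,\lambda>0$ such that $|\hat x(t)-x(t)|\le Ce^{-\lambda t}|x(0)|$ for all solutions.

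**Theorem 7.** *Let $\tau>0$.*

1. *If $k>p$, every Lipschitz network on $\mathcal G$ has an exponential $(k,\tau)$-observer. Its error is ISS, with linear gain, with respect to additive process and measurement noise.*
2. *If $\mathcal G$ is undirected and $k\le p$, there is a Lipschitz network on $\mathcal G$ for which no $(k,\tau)$-observer satisfies even a bound $|\hat x(t)-x(t)|\le C|x(0)|$.*

*Proof.* For item 1, use the sweep and
$$
\dot{\hat x}_i=f_i(\hat x)+s_i(t)\,\kappa\,(y_i-\hat x_i),\qquad\hat x(0)=0,
$$
where $y_i$ is the noisy reading. Let $u$ collect all the noise, let $V_i:=|\hat x_i-x_i|$, and let $L$ be a Lipschitz constant of the $f_i$ for the maximum norm over nodes. Then
$$
\dot V_i\le L\max\{V_i,M_i\}+|u|-s_i\kappa(V_i-|u|).
$$
The error system has no jumps. It satisfies Assumption 1 with $\gamma(r)=2r$, $\chi=1$, $a=L+1$ and any $\varepsilon$ and $c$, provided that $\kappa\ge2(L/\varepsilon+1+c)$. Theorem 1 gives the claim.

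For item 2, some connected component has pathwidth at least $k$. We set the dynamics of the other components to zero and assume that $\mathcal G$ is connected. We will construct a network with a solution that travels along every possible route.

*The travelling solution.* Call a sequence of nodes a *lazy walk* if consecutive terms are equal or adjacent. Since $\mathcal G$ is connected, there is an infinite lazy walk $\omega_0,\omega_1,\dots$ that contains every finite lazy walk as a segment.

Put $\Delta:=\tau/(3n)$, and define smooth functions $\phi_i:[0,\infty)\to[0,1]$ as follows. At time $\nu\Delta$, the function $\phi_{\omega_\nu}$ equals $1$ and all others vanish. If $\omega_{\nu+1}=\omega_\nu$, nothing changes on $[\nu\Delta,(\nu+1)\Delta]$. Otherwise $\phi_{\omega_{\nu+1}}$ rises to $1$ in the first half of this interval, and $\phi_{\omega_\nu}$ falls to $0$ in the second half. We use one fixed smooth profile, constant near its ends, for all these transitions. Set
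$$
\xi_i(t):=e^t\big(\phi_i(t),\phi_i(t)^2\big)\in\mathbb R^2 .
$$
Then $\dot\xi_i(t)=e^t\zeta_i(t)$, where $\zeta_i$ and $\dot\zeta_i$ are bounded and $\zeta_i$ vanishes wherever $\phi_i$ does.

*The vector field.* Let $\pi_i(t)$ collect the $\xi_l(t)$ for which $l=i$ or $l\to i$, and measure it in the maximum norm over all scalar coordinates. If $\phi_i(t)\ne0$, then $\xi_l(t)=e^t(1,1)$ for one of these $l$. This is where we use that $\mathcal G$ is undirected. It follows that
$$
|\dot\xi_i(t)|\le C_1\|\pi_i(t)\|\tag{17}
$$
for a constant $C_1$. We claim that, for a constant $C_2$,
$$
|\dot\xi_i(t)-\dot\xi_i(t')|\le C_2\,\varrho,\qquad\varrho:=\|\pi_i(t)-\pi_i(t')\|.\tag{18}
$$
This is trivial if $\phi_i$ vanishes at both times, so assume that $\phi_i(t)\neq0$ and take $l$ as above.

If $\varrho\ge e^t/2$, then (17) bounds the left side of (18) by $C_1(2e^t+\varrho)\le5C_1\varrho$.

If $\varrho<e^t/2$, both coordinates of $\xi_l(t')=(y_1,y_2)$ are within $\varrho$ of $e^t$. Since $e^{t'}=y_1^2/y_2$, we obtain
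$$
|e^{t'}-e^t|\le\frac{|y_1^2-e^{2t}|+e^t|e^t-y_2|}{y_2}\le7\varrho .
$$
The map $A\mapsto A\zeta_i(\ln A)$ has the bounded derivative $\zeta_i+\dot\zeta_i$, so (18) follows in this case too.

By (17) and (18), the assignment $\pi_i(t)\mapsto\dot\xi_i(t)$, $0\mapsto0$ is well defined and Lipschitz. Extend each of its coordinates to a globally Lipschitz function [19], and call the result $f_i$. The network $\dot x_i=f_i(x)$ has the zero solution, and it has the solution $\xi(t_0+\cdot)$ for every $t_0\ge0$.

*Failure of every observer.* Suppose that an observer satisfies the stated bound. Along the zero solution it produces $\hat x\equiv0$ and some admissible schedule. Fix $R$, and apply Lemma 3 to this schedule with $\delta=\eta=n\Delta$.

Consider the lazy walk, with one step per time $\Delta$, that waits at $z_0$ during $I_0$, and in each $I_r$ traverses $P_r$ and then waits. It occurs in $\omega$, starting at some index $\nu_0$. Let $x(t):=\xi(\nu_0\Delta+t)$.

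During $I_r$, only nodes of $P_r$ (only $z_0$, if $r=0$) have a nonzero state. By (11), all readings vanish on $[0,(R+1)\eta]$, and so $\hat x=0$ there by causality. But $\|x(t)\|=e^t\|x(0)\|$ in the maximum norm. As $R$ is arbitrary, this contradicts the bound. ∎

### 5.3 Example

Consider the $100\times100$ grid, for which $n=10^4$ and $p=100$. Let $a=1$, $\chi=1$, $d=0$ and $\tau=0.1$. The idle subsystems are unstable and their gains violate the small-gain condition. No fixed set of fewer than $n$ served nodes can guarantee stability, and Proposition 2 does not apply.

By Theorem 4, $k^*=101$. At this value the period of the sweep is long, and (6) demands an extremely small $\varepsilon$, in line with the large overshoot that Remark 2 shows to be unavoidable. More channels make the requirement mild. For $k=2600$ and $h=0.1$ we have $q=4$ and $\Lambda=0.8$. Then $\varepsilon=0.4$ and $c=9$ give $\rho=0.4e^{0.8}<0.9$. The same $\varepsilon$ and $c$ work for every larger square grid if 26% of its nodes can be served per window.

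## 6 Conclusion and future research

We have shown that directed pathwidth determines how many subsystems of a network must be ISS at a time. It does so exactly for strong coupling or long windows, and in general up to a factor that does not depend on the graph. The results suggest the following design procedure.

1. Find Lyapunov functions for the idle subsystems with gains at most one, absorbing strong couplings into the growth rate (Remark 1).
2. Find a numbering of the nodes in which all the sets $\partial\{i,\dots,n\}$ are small.
3. Choose $k$ larger than the size of these sets, and run the sweep (5).
4. Tune the served modes so that (6) holds.

Computing pathwidth is NP-hard [1], and hence so is computing $k^*$. However, Theorem 1 holds for any numbering, with $p$ replaced by the width of that numbering.

Three questions remain open. When $a\tau\le p\ln(1/\chi)$, we have not located $k^*$ between the bounds (13) for general graphs. We have proved the converse for observers only on undirected graphs. Finally, we have treated $\varepsilon$ and $c$ as assignable, and the optimal schedule for prescribed values of these parameters is unknown.
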